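\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathscr{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of Kalmes' theorem]{A short proof of Kalmes' theorem on the dynamics of weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kalmes' almost characterization of transitivity and (weak) mixing for weighted composition operators on sheaves of functions. The main step is the necessity of the run-away property. It is reduced to one comparison of moduli and one finite telescoping sum. We also shorten the application to kernels of elliptic differential operators, and show that the hypothesis $|w|\leq 1$ made there on the weight can be dropped.
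\end{abstract}

\maketitle

\section{Introduction}

Whether a weighted composition operator $C_{w,\psi}f=w\cdot(f\circ\psi)$ has a dense orbit depends largely on how the iterates of $\psi$ move compact sets. To fix terminology, let $T$ be a continuous linear operator on a locally convex space $E$. It is \emph{transitive} if, given non-empty open $U,V\subseteq E$, we have $T^m(U)\cap V\neq\emptyset$ for some $m\in\N$, and \emph{mixing} if this holds for all large $m$. It is \emph{weakly mixing} if $T\oplus T$ is transitive, and \emph{hypercyclic} if it has a dense orbit. On separable Fr\'echet spaces, transitivity and hypercyclicity are equivalent \cite[Theorem 2.19]{GP}.

For holomorphic functions the subject goes back to Birkhoff \cite{Birkhoff}; see \cite{BM,GM} for unweighted operators and \cite{YR,Bes,GoP} for weighted ones. Real analytic functions were treated by Bonet and Doma\'nski \cite{BD}, and smooth functions by Przestacki \cite{Przestacki}. Unweighted operators on spaces of continuous functions are the topic of the recent paper \cite{Javaheri}.

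Kalmes \cite[Theorems 3.9 and 3.11]{Kalmes} proved a general theorem for sheaves of functions, with sufficient and necessary conditions that coincide in many concrete spaces. The main work in his proof is to show that a transitive operator with an arbitrary weight has a run-away symbol when the function space is dense in the continuous functions. Following Przestacki, he first excludes fixed points of $\psi$. He then excludes relatively compact orbits by estimating quotients of values of $C_{w,\psi}^mf$. This allows him to construct, as an infinite series, a function that violates a second such estimate. The cases of a weight with $|w|\leq 1$ and of a (weakly) mixing operator need estimates of their own. We know of no other proof of the general theorem.

Our purpose is to replace this chain of arguments by one observation: if $|f|<|g|$ on $K$ and $C_{w,\psi}^m$ reverses this inequality on $K$, then $\psi^m(K)$ misses $K$. Each of Kalmes' three cases is a choice of $g$. In the difficult case we take $g=C_{w,\psi}f$, and a telescoping sum shows that a suitable $f$ exists. No information on fixed points or orbits of $\psi$ is needed, and there are no quotients, constants or infinite series. Section \ref{setting} describes the setting, and section \ref{dynamics} contains the complete proof (Theorems \ref{transitivity} and \ref{mixing}).

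Several ingredients come from earlier work. The idea of comparing values at $x$ and $\psi(x)$ to cancel the product of the weights underlies the proof in \cite{Kalmes}, which builds on \cite[Lemmas 3.1 and 3.2]{Przestacki}, and it is also used in \cite{BJM}. The telescoping sum is modelled on the usual construction of adapted norms in hyperbolic dynamics (cf.\ \cite{Mather}). The two routine parts of the proof, Propositions \ref{range} and \ref{sufficient}, are condensed forms of the arguments in \cite{Kalmes}; the second is in essence Birkhoff's.

Section \ref{elliptic} is not needed for the general theorem. There we reprove its application to kernels of elliptic operators \cite[Theorem 6.2]{Kalmes}, without Alexander duality and without the analysis of the roots of the polynomial used in \cite{Kalmes}. A short additional argument removes the restriction $|w|\leq 1$ from that result, an improvement asked for in \cite[Problem 6.9]{Kalmes}. The other applications in \cite[Sections 4 and 5]{Kalmes}, including those to ultradifferentiable functions, follow from the general theorem as they do there.

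We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\K\in\{\R,\C\}$. Spaces $C(X)$ carry the compact-open topology, $\delta_x$ is evaluation at $x$, and $\partial_h$ is the derivative in the direction $h$. Results of \cite{Kalmes} are numbered as in the arXiv version; none of them is used in our proofs.

\section{Sheaves of functions and local operators}\label{setting}

The hypotheses in this section are those of \cite{Kalmes}. Fix a non-compact Hausdorff space $\Omega$ which is locally compact and $\sigma$-compact. An \emph{exhaustion} of an open set $X\subseteq\Omega$ is an increasing sequence of open sets which are relatively compact in $X$ and cover $X$.

\begin{definition}
A \emph{sheaf of functions} $\F$ assigns to each open $X\subseteq\Omega$ a vector space $\F(X)$ of $\K$-valued functions on $X$. It is required that restriction defines maps $r_X^Y:\F(X)\to\F(Y)$ for open $Y\subseteq X$, and that a function on $X$ which belongs to $\F$ on each member of an open cover belongs to $\F(X)$. We consider the following properties.
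\begin{itemize}
\item[$(\F1)$] Each $\F(X)$ is a webbed, ultrabornological, Hausdorff locally convex space of continuous functions with continuous point evaluations. For every exhaustion $(X_n)$ of $X$, its topology is the initial topology of the maps $r_X^{X_n}$.
\item[$(\F2)$] For each compact $K\subseteq\Omega$, some element of $\F(\Omega)$ has no zero in $K$.
\item[$(\F3)$] If $x\neq y$, some $f\in\F(\Omega)$ satisfies $f(x)=0$ and $f(y)=1$.
\item[$(\F4)$] $\Omega=\R^d$ and $\F(X)\subseteq C^1(X)$ for all open $X$. For $x\in X$, $h\in\R^d\setminus\{0\}$ and $\lambda\in\K$, the functional $f\mapsto\partial_hf(x)-\lambda f(x)$ is continuous and non-zero on $\F(X)$.
\end{itemize}
\end{definition}

\noindent\textbf{General assumption.}
The sheaf $\F$ satisfies $(\F1)$--$(\F3)$, the set $X\subseteq\Omega$ is open, and $w:X\to\K$ and $\psi:X\to X$ are continuous. We put $E=\F(X)$ and $T=C_{w,\psi}$. We assume that $T$ \emph{acts locally}, that is, $f\mapsto w\cdot(f\circ\psi)$ maps $\F(Y)$ into $\F(\psi^{-1}(Y))$ for every open $Y\subseteq X$.

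\medskip

The same formula defines $T$ as a continuous operator on $C(X)$, but dynamical properties of $T$ always refer to $E$. We have
\[
T^mf=w_m\cdot(f\circ\psi^m),\qquad w_m=\prod_{j=0}^{m-1}w\circ\psi^j .
\]
Writing $\psi^{-m}(Y)=(\psi^m)^{-1}(Y)$ and iterating the local action, we obtain maps
\[
T_{m,Y}:\F(Y)\to\F(\psi^{-m}(Y)),\qquad f\mapsto w_m\cdot(f\circ\psi^m).
\]

By De Wilde's theorem \cite[Theorem 24.31]{MV}, a linear map with closed graph from an ultrabornological space to a webbed space is continuous. The restriction maps of the sheaf, the maps $T_{m,Y}$, and the restrictions $E\to C(K)$ for compact $K\subseteq X$ have closed graphs, because point evaluations are continuous. Hence they are all continuous. In particular, so are $T:E\to E$ and the inclusion $E\hookrightarrow C(X)$.

\section{Transitivity and mixing of weighted composition operators}\label{dynamics}

We begin by naming the conditions which appear in the theorems.

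\begin{definition}
The map $\psi$ is \emph{run-away} if each compact $K\subseteq X$ satisfies $\psi^m(K)\cap K=\emptyset$ for some $m\in\N$. It is \emph{strong run-away} if each compact $K$ satisfies this for all large $m$.

An integer $m\in\N$ is \emph{admissible} for an open set $Y\subseteq X$ if $\psi^m(Y)$ is open and disjoint from $Y$, and $r_X^{Y\cup\psi^m(Y)}$ has dense range.

Conditions (A) and (N) are the following.
\begin{itemize}
\item[(A)] For all $m\in\N_0$ and all open, relatively compact $Y\subseteq\psi^m(X)$, the closure of $T_{m,Y}(\F(Y))$ in $\F(\psi^{-m}(Y))$ contains $r_X^{\psi^{-m}(Y)}(E)$.
\item[(N)] $w$ has no zeros and $\psi$ is injective. If $(\F4)$ holds and $w,\psi$ are $C^1$, then also the Jacobian determinant $\det J\psi$ has no zeros.
\end{itemize}
\end{definition}

The first proposition contains the new argument.

\begin{proposition}\label{runaway}
The map $\psi$ is run-away in each of the following cases.
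\begin{itemize}
\item[i)] $T$ is transitive and $|w|\leq1$.
\item[ii)] $T$ is weakly mixing.
\item[iii)] $T$ is transitive and $\F(\Omega)$ is dense in $C(\Omega)$.
\end{itemize}
If $T$ is mixing, then $\psi$ is strong run-away.
\end{proposition}

\begin{proof}
Fix a compact set $K\subseteq X$. For $f,g\in C(X)$ and $m\in\N$,
\begin{equation}\label{compare}
|f|<|g|\ \text{ and }\ |T^mf|>|T^mg|\ \text{ on }K
\quad\Longrightarrow\quad \psi^m(K)\cap K=\emptyset .
\end{equation}
Indeed, if $x$ and $\psi^m(x)$ were both in $K$, the first inequality at $\psi^m(x)$, multiplied by $|w_m(x)|$, would contradict the second at $x$.

The sets
\[
S=\{f\in E;\ |f|<1\text{ on }K\},\qquad L=\{f\in E;\ |f|>1\text{ on }K\}
\]
are open in $E$. The first contains $0$, and the second is non-empty by $(\F2)$.

i) Choose $m$ and $f\in S$ with $T^mf\in L$. Since $|T^m1|=|w_m|\leq1$, we can apply \eqref{compare} with $g=1$.

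ii) Choose $m$ and $(f,g)\in S\times L$ with $(T^mf,T^mg)\in L\times S$, and apply \eqref{compare}. If $T$ is mixing, such a pair exists for every large $m$, which gives the last assertion.

iii) Consider the open subsets
\[
U=\{f\in C(X);\ |f|<|Tf|\text{ on }K\},\quad V=\{f\in C(X);\ |f|>|Tf|\text{ on }K\}
\]
of $C(X)$. For $u\in E$ and $n\in\N$, the continuous function $s=\sum_{j=0}^{n-1}|T^ju|$ satisfies $|Ts|=|w|\cdot(s\circ\psi)=\sum_{j=1}^{n}|T^ju|$, so that
\[
|Ts|-|s|=|T^nu|-|u| .
\]
By transitivity we can choose $u\in S$ and $n$ with $T^nu\in L$, and then $s\in U$. We can also choose $u\in L$ and $n$ with $T^nu\in S$, and then $s\in V$. Thus $U$ and $V$ are non-empty.

The space $E$ is dense in $C(X)$, since any element of $C(X)$, multiplied by a compactly supported cut-off function, extends by zero to an element of $C(\Omega)$. Hence $U\cap E$ and $V\cap E$ are non-empty open subsets of $E$. Choose $m$ and $f\in U\cap E$ with $T^mf\in V$, and apply \eqref{compare} with $g=Tf$.
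\end{proof}

The remaining necessary conditions depend only on the range of $T$.

\begin{proposition}\label{range}
If $T$ has dense range, in particular if $T$ is transitive, then {\rm(A)} and {\rm(N)} hold.
\end{proposition}

\begin{proof}
Condition (A) follows from the identity $r_X^{\psi^{-m}(Y)}\circ T^m=T_{m,Y}\circ r_X^Y$, because $T^m$ has dense range and restriction is continuous.

For (N) we use that a continuous functional which vanishes on $T(E)$ is zero. If $w(x)=0$, then $\delta_x$ vanishes on $T(E)$, contrary to $(\F2)$. If $\psi(x)=\psi(y)$ with $x\neq y$, then $w(y)\delta_x-w(x)\delta_y$ vanishes on $T(E)$, contrary to $(\F3)$. Finally, in the differentiable case suppose that $J\psi(x)h=0$ with $h\neq0$. By the product and chain rules, $f\mapsto\partial_hf(x)-\frac{\partial_hw(x)}{w(x)}f(x)$ vanishes on $T(E)$, contrary to $(\F4)$.
\end{proof}

We turn to sufficiency. Call a subset of $E$ \emph{$Y$-open} if it is the preimage under $r_X^Y$ of an open subset of $\F(Y)$.

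\begin{proposition}\label{sufficient}
Assume {\rm(A)}. Let $Y$ be open and relatively compact in $X$, and let $m$ be admissible for $Y$. Then $T^m(U)\cap V\neq\emptyset$ for all non-empty $Y$-open sets $U,V$.
\end{proposition}

\begin{proof}
Let $U,V$ be the preimages of open sets $U',V'\subseteq\F(Y)$, and pick $f\in U$ and $g\in V$. The set $Z=\psi^m(Y)$ is open and relatively compact in $\psi^m(X)$, and $Y\subseteq\psi^{-m}(Z)$. The set
\[
W=\{u\in\F(Y\cup Z);\ u|_Y\in U',\ (T_{m,Z}(u|_Z))|_Y\in V'\}
\]
is open. Applying (A) to $g$, we find $v\in\F(Z)$ with $(T_{m,Z}v)|_Y\in V'$. As $Y\cap Z=\emptyset$, the functions $f|_Y$ and $v$ glue to an element of $W$. Since $r_X^{Y\cup Z}$ has dense range, $W$ therefore contains the restriction of some $h\in E$. This means that $h\in U$ and $T^mh\in V$.
\end{proof}

The next two statements are \cite[Theorems 3.9 and 3.11]{Kalmes}. We prove them together.

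\begin{theorem}\label{transitivity}
Under the general assumption, consider the following conditions.
\begin{itemize}
\item[i)] {\rm(A)} holds, and $X$ has an exhaustion $(X_n)$ such that, for each $n$, some $m$ is admissible for $X_n$.
\item[ii)] $C_{w,\psi}$ is weakly mixing on $\F(X)$.
\item[iii)] $C_{w,\psi}$ is transitive on $\F(X)$.
\item[iv)] {\rm(A)} and {\rm(N)} hold, and $\psi$ is run-away.
\end{itemize}
Then i)$\Rightarrow$ii)$\Rightarrow$iii) and ii)$\Rightarrow$iv). If $\F(\Omega)$ is dense in $C(\Omega)$, or if $|w|\leq1$, then also iii)$\Rightarrow$iv).
\end{theorem}

\begin{theorem}\label{mixing}
Under the general assumption, each of the following conditions implies the next.
\begin{itemize}
\item[i)] {\rm(A)} holds, and $X$ has an exhaustion $(X_n)$ such that, for each $n$, all large $m$ are admissible for $X_n$.
\item[ii)] $C_{w,\psi}$ is mixing on $\F(X)$.
\item[iii)] {\rm(A)} and {\rm(N)} hold, and $\psi$ is strong run-away.
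\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{transitivity} and \ref{mixing}]
Assume i), and let $U_1,U_2,V_1,V_2\subseteq E$ be non-empty and open. By $(\F1)$, for large $n$ each of these four sets contains a non-empty $X_n$-open set. Fix such an $n$. By Proposition \ref{sufficient}, $T^m(U_j)\cap V_j\neq\emptyset$ for $j=1,2$ and every $m$ admissible for $X_n$. This proves i)$\Rightarrow$ii) in both theorems. Weak mixing trivially implies transitivity, and the other implications follow from Propositions \ref{runaway} and \ref{range}.
\end{proof}

\section{Kernels of elliptic operators}\label{elliptic}

Let $d\geq2$ and $\K=\C$. Let $P$ be a non-constant complex polynomial in $d$ variables which is elliptic, that is, its principal part has no zero in $\R^d\setminus\{0\}$. For open $X\subseteq\R^d$ put
\[
C_P^\infty(X)=\{f\in C^\infty(X);\ P(\partial)f=0\}.
\]
This is a separable Fr\'echet space in the topology of $C^\infty(X)$. The following result is \cite[Theorem 6.2]{Kalmes}, except that condition a)\,iv) is included there only for $|w|\leq1$.

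\begin{theorem}\label{kernels}
Let $X\subseteq\R^d$ be open and homeomorphic to $\R^d$. Let $w$ and $\psi$ be smooth, and suppose that $T=C_{w,\psi}$ acts locally on $C_P^\infty(X)$.
\begin{itemize}
\item[a)] The following are equivalent.
\begin{itemize}
\item[i)] $T$ is weakly mixing.
\item[ii)] $T$ has dense range, $w$ has no zeros, and $\psi$ is injective and run-away.
\item[iii)] {\rm(A)} holds, $w$ has no zeros, and $\psi$ is injective and run-away.
\item[iv)] $T$ is hypercyclic.
\end{itemize}
\item[b)] Conditions i)--iii) remain equivalent if ``weakly mixing'' is replaced by ``mixing'' and ``run-away'' by ``strong run-away''.
\end{itemize}
In both parts, one may add to ii) and iii) that $\det J\psi$ has no zeros.
\end{theorem}

Like the original proof, ours uses two classical theorems. By \emph{invariance of domain} \cite[Theorem 2B.3]{Hatcher}, a continuous injection $\R^d\to\R^d$ is open. The \emph{Lax--Malgrange theorem} (\cite[Theorem 4.4.5]{Hoermander}, \cite[Theorem 3.10.7]{Narasimhan}) says that, for open sets $Y\subseteq X\subseteq\R^d$, restriction $C_P^\infty(X)\to C_P^\infty(Y)$ has dense range if $X\setminus Y$ has no non-empty, compact, relatively open subset. Let $B$ be the open unit ball of $\R^d$.

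\begin{proposition}\label{balls}
Let $X\subseteq\R^d$ be open and connected. Let $\varphi_1,\ldots,\varphi_k:\R^d\to X$ be continuous injections such that the sets $\varphi_i(\overline B)$ are pairwise disjoint. Then $Y=\bigcup_i\varphi_i(B)$ is open, and restriction $C_P^\infty(X)\to C_P^\infty(Y)$ has dense range.
\end{proposition}

\begin{proof}
The set $Y$ is open by invariance of domain. It is relatively compact in $X$, so $X\setminus Y$ is not compact. By the Lax--Malgrange theorem it suffices to show that $X\setminus Y$ is connected.

Let $\chi:X\setminus Y\to\{0,1\}$ be continuous. It is constant on each of the connected sets $\varphi_i(\overline B)\setminus Y=\varphi_i(\partial B)$. Extend it by that constant to $\varphi_i(\overline B)$. The extension is continuous on each of the relatively closed sets $X\setminus Y,\varphi_1(\overline B),\ldots,\varphi_k(\overline B)$, hence on $X$. It is therefore constant.
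\end{proof}

\begin{proposition}\label{axioms}
Functions in $C_P^\infty(\R^d)$ can take arbitrarily prescribed values on any finite set. The sheaf $C_P^\infty$ satisfies $(\F1)$--$(\F4)$.
\end{proposition}

\begin{proof}
Property $(\F1)$ holds because Fr\'echet spaces are webbed and ultrabornological, and every compact set lies in some member of a given exhaustion. If $\zeta\in\C^d$ and $P(\zeta)=0$, then $e(x)=\exp(\sum_j\zeta_jx_j)$ is a solution without zeros. This gives $(\F2)$.

Let $x_1,\ldots,x_k$ be distinct. On small balls about these points, multiples of $e$ realize any prescribed values. By Proposition \ref{balls}, the linear map $C_P^\infty(\R^d)\to\C^k$, $f\mapsto(f(x_i))_i$, has dense range, so it is onto. In particular $(\F3)$ holds.

The functionals in $(\F4)$ are clearly continuous. If one of them were zero, then $\partial_hf(x)=\lambda f(x)$ for all $f\in C_P^\infty(\R^d)$. Applying this to translates of $f$ gives $\partial_hf=\lambda f$ on $\R^d$. Hence $f(h)=\exp(\lambda)f(0)$ for all such $f$, contrary to $(\F3)$.
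\end{proof}

The next proposition is needed only to remove the bound on $w$. It holds for any sheaf satisfying the general assumption.

\begin{proposition}\label{three}
Suppose that evaluations at any three or fewer distinct points of $X$ are linearly independent on $E$. If $T$ is hypercyclic, then $\psi$ is run-away.
\end{proposition}

\begin{proof}
Let $f$ have a dense orbit, so that $\{T^nf(x);\ n\in\N_0\}$ is dense in $\K$ for each $x\in X$. Then $w(x)\neq0$ and $\psi(x)\neq x$, since otherwise $T^nf(x)=w(x)^nf(x)$ would be a geometric sequence. By hypothesis, the functionals $\delta_y$ and $\delta_x\circ(I+T)=\delta_x+w(x)\delta_{\psi(x)}$ are therefore linearly independent for all $x,y\in X$.

Fix a non-empty compact set $K\subseteq X$. Let $O$ be the set of all $(v,x,y)\in E\times K\times K$ for which the sequences $(T^nv(x))_{n\geq0}$ and $(T^nf(y))_{n\geq0}$ are linearly independent. This means that some $2\times2$ minor is non-zero. Each minor is continuous in $(v,x,y)$, so $O$ is open. As $K$ is compact,
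\[
V=\{v\in E;\ \{v\}\times K\times K\subseteq O\}
\]
is open as well. It contains $(I+T)f$, because no non-trivial combination of $\delta_y$ and $\delta_x\circ(I+T)$ vanishes on the dense orbit of $f$.

Hence $T^mf\in V$ for some $m\in\N_0$. If $x$ and $y=\psi^m(x)$ were both in $K$, then $T^n(T^mf)(x)=w_m(x)\,T^nf(y)$ for all $n$, contradicting $T^mf\in V$. Thus $\psi^m(K)\cap K=\emptyset$, which also forces $m\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernels}]
By Proposition \ref{axioms}, the results of section \ref{dynamics} apply. In both parts, i)$\Rightarrow$ii)$\Rightarrow$iii) follows from Propositions \ref{runaway} and \ref{range}. The latter also shows that, under ii), $\det J\psi$ has no zeros.

Assume iii). Take a homeomorphism $\Phi:\R^d\to X$ and put $X_n=\Phi(nB)$. If $\psi^m(\overline{X_n})\cap\overline{X_n}=\emptyset$, then Proposition \ref{balls}, applied to $\varphi_1(x)=\Phi(nx)$ and $\varphi_2=\psi^m\circ\varphi_1$, shows that $m$ is admissible for $X_n$. So i) follows from Theorem \ref{transitivity} in part a), and from Theorem \ref{mixing} in part b).

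Finally, iv) is equivalent to transitivity, since $C_P^\infty(X)$ is a separable Fr\'echet space. Hence i) implies iv). Conversely, under iv) the range of $T$ is dense, so (N) holds by Proposition \ref{range}. The map $\psi$ is run-away by Proposition \ref{runaway} if $|w|\leq1$, and by Propositions \ref{axioms} and \ref{three} for arbitrary $w$. This gives ii).
\end{proof}

Our arguments do not settle the abstract form of the first question in \cite[Problem 6.9]{Kalmes}.

\begin{problem}[Kalmes]
Does transitivity of $C_{w,\psi}$ force $\psi$ to be run-away for every weight and every sheaf satisfying $(\F1)$--$(\F3)$?
\end{problem}

By Proposition \ref{three}, a hypercyclic counterexample would need three distinct points whose evaluations are linearly dependent.

\end{document}
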